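# Rotations and the smoothness of Minkowski sums: the sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghomi asked whether, given two $C^{k,\alpha}$ convex bodies in $\mathbb R^n$, one can rotate one of them so that their Minkowski sum is $C^{k,\alpha}$. We show that this is always possible if and only if $n=2$, or $k\le1$, or $k+\alpha\ge n+1$. For $n\ge3$ we construct strictly convex bodies, of any prescribed smoothness below $C^n$, whose sum fails to be $C^2$ for every rotation. This threshold is also sharp. For $C^\infty$ bodies the sum is $C^\infty$ for an open set of rotations of full measure. This answers a question of Belegradek and Jiang, and shows that their main theorem is incorrect as stated.

## 1. Introduction

Throughout, $n\ge2$. A convex body is $C^{k,\alpha}$ if its boundary is. For real $s=k+\alpha$ with $0\le\alpha<1$ we write $C^s=C^{k,\alpha}$.

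### Previous results

Without rotations, the following is known.

- If $A$ is $C^{1,\alpha}$, so is $A+B$ (Krantz and Parks [KP]).
- In the plane, sums of analytic bodies are $C^{6,2/3}$ (Kiselman [K2]). Sums of $C^k$ bodies are $C^k$ for $k\le4$, but sums of $C^\infty$ bodies need not be $C^{4,\alpha}$ (Boman [B1]).
- For $n\ge3$, sums of $C^\infty$ bodies need not be $C^2$ (Kiselman [K1], Boman [B2]).

The only work I know on Ghomi's question is that of Belegradek and Jiang [BJ]. They prove that $RA+B$ is as smooth as the summands for Baire generic $R$, provided that for one summand the zero set of the Gaussian curvature has countable spherical image [BJ, Theorem 1.2].

Their main theorem [BJ, Theorem 1.4] asserts that, for $0<\alpha<1$, there are $C^\infty$ plane bodies with $RA+B$ not $C^{4,\alpha}$ for generic $R$. They ask whether there are $C^\infty$ bodies in $\mathbb R^n$ whose sum fails to be $C^\infty$ for every $R$ [BJ, Question 1.5].

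### New results

That main theorem cannot be strengthened as it stands, because it is false. We determine exactly when such a loss of smoothness does occur. Put $N=\dim SO(n)$.

**Theorem 1.** Let $A,B\subset\mathbb R^n$ be convex bodies.

**(a)** Suppose $A,B$ are $C^{k,\alpha}$ with $k+\alpha\ge n+1$, or $C^\infty$, or analytic. Then $RA+B$ belongs to the same class for all $R$ outside a compact null set $\mathcal E\subset SO(n)$. For finite $k$, the Hausdorff dimension of $\mathcal E$ is at most $N-1+n/(k-1)$. For $C^\infty$ bodies it is at most $N-1$.

**(b)** If $A,B$ are $C^n$, then $RA+B$ is $C^2$ for almost every $R$.

**(c)** If $n=2$ and $A,B$ are $C^{2,\alpha}$, then $A+B$ is $C^{2,\alpha}$.

Part (a) needs no curvature hypothesis, and answers [BJ, Question 1.5] negatively in all dimensions. Since $\mathcal E$ is nowhere dense, it contradicts [BJ, Theorem 1.4]. The error is located at the end of Section 3.

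**Theorem 2.** Let $n\ge3$.

**(a)** If $2\le s<n$, there are strictly convex $C^s$ bodies $A,B\subset\mathbb R^n$ such that $RA+B$ fails to be $C^2$ for every $R\in O(n)$.

**(b)** If $n\le s<n+1$ and $\sigma>2+(s-2)(s-n)$, there are strictly convex $C^s$ bodies $A,B\subset\mathbb R^n$ such that $RA+B$ fails to be $C^\sigma$ for every $R\in O(n)$.

In (b) one can always take $\sigma<s$. The two theorems and [KP] therefore settle Ghomi's question.

**Corollary.** Every pair of $C^{k,\alpha}$ convex bodies in $\mathbb R^n$ admits a rotation $R$ with $RA+B$ of class $C^{k,\alpha}$ if and only if $n=2$, or $k\le1$, or $k+\alpha\ge n+1$.

For $C^k$ summands and $n\ge3$ there are three regimes.

| Summands | Guaranteed for the sum | Can fail for every rotation |
|---|---|---|
| $2\le k\le n-1$ | $C^{1,1}$ for all $R$ | $C^2$ |
| $k=n$ | $C^2$ for almost all $R$ | $C^{2,\alpha}$, for any given $\alpha>0$ |
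| $k\ge n+1$ | $C^k$ on an open set of full measure | no class up to $C^k$ |

I do not claim that the exponent in Theorem 2(b) is optimal for $n<s<n+1$.

The proof of Theorem 1(a) is a short application of the classical principle that a generic translate is transverse (compare [Kl]). Most of the work is in Theorems 1(b) and 2. The construction uses persistent tangencies between Cantor families of submanifolds, an idea that goes back to Newhouse [Ne] in dynamics.

### Results used

We use three forms of the Morse–Sard theorem. All are local, so they apply on manifolds.

- **(S1)** (Bates [Ba].) For $d>N$, the critical values of a $C^{d-N,1}$ map $\mathbb R^d\to\mathbb R^N$ form a null set.
- **(S2)** (Federer [F, 3.4.3].) A $C^k$ map on $\mathbb R^d$ sends the set where its rank is at most $\rho<d$ to a set of zero $\mathcal H^{\rho+(d-\rho)/k}$ measure.
- **(S3)** (Morse [M], Norton [No].) A real $C^k$ function sends any set of critical points of $\sigma$-finite $\mathcal H^k$ measure to a null set.

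From now on $m=n-1$.

## 2. Local regularity of a sum

Let $A,B$ be $C^2$ convex bodies with Gauss maps $\nu_A,\nu_B$. A *pair* is a point $(a,b)\in\partial A\times\partial B$ with $\nu_A(a)=\nu_B(b)=:u$. The boundary points of $A+B$ are exactly the sums of pairs. Every outer normal at $a+b$ is an outer normal of $A$ at $a$, so $A+B$ is $C^1$.

Let $S_1,S_2$ be the two shape operators, acting on $u^\perp$. Call the pair

- *transverse* if $\ker S_1\cap\ker S_2=0$;
- *flat* if $\ker S_1+\ker S_2=u^\perp$.

Choose coordinates in which $u$ has negative last coordinate. Write the lower boundaries of $A$, $B$, $A+B$ as graphs of convex functions $f,g,h$. A pair corresponds to a decomposition $x=y+z$ with $\nabla f(y)=\nabla g(z)=\nabla h(x)$. The kernels of the shape operators project onto those of $D^2f(y)$ and $D^2g(z)$.

We have
$$h(x+\xi+\eta)\le f(y+\xi)+g(z+\eta),\tag{1}$$
with equality to first order at $\xi=\eta=0$. Wherever $D^2h(x)$ exists, it follows that
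$$0\le D^2h(x)[\xi+\eta]\le D^2f(y)[\xi]+D^2g(z)[\eta],\tag{2}$$
where $H[\xi]=\langle H\xi,\xi\rangle$.

**Lemma 3.**

(i) If $(a,b)$ is transverse and $A,B$ are $C^{k,\alpha}$ with $k\ge2$, or $C^\infty$, or analytic, then so is $A+B$ near $a+b$.

(ii) If every pair is transverse or flat, then $A+B$ is $C^2$.

*Proof.* Part (i) is essentially [BJ, Lemma 2.2]. The matrix $D^2f(y)+D^2g(z)$ is positive definite. By the implicit function theorem (see [BHS, §2.2] for Hölder classes), the equation $\nabla f(y)=\nabla g(x-y)$ has a local $C^{k-1,\alpha}$ solution $y(x)$. Hence $\nabla h=\nabla f\circ y$ is $C^{k-1,\alpha}$. The smooth and analytic cases are the same.

For (ii), suppose $x$ comes from a flat pair. By (1),
$$0\le h(x+v)-h(x)-\langle\nabla h(x),v\rangle=o(|v|^2).$$
Convexity then gives $\nabla h(x+v)-\nabla h(x)=o(|v|)$. Together with (i), this shows that $D^2h$ exists everywhere and vanishes at points coming from flat pairs.

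Let $x_i\to x$. After passing to a subsequence, pairs for $x_i$ converge to a pair for $x$. If the limit pair is transverse, $D^2h$ is continuous near $x$. If it is flat, write any vector as $\xi+\eta$ with $\xi,\eta$ in the two limiting kernels. Then (2) gives $D^2h(x_i)\to0=D^2h(x)$. ∎

**Proof of Theorem 1(c).** In the plane every pair is transverse or flat, so $h$ is $C^2$. Differentiating $h'(x)=f'(y)=g'(x-y)$ at transverse pairs gives
$$h''(x)=\frac{f''(y)g''(z)}{f''(y)+g''(z)}.$$
This holds at the remaining pairs too, if we read $0/0$ as $0$. The function $st/(s+t)$ is $1$-Lipschitz in each variable on $[0,\infty)^2$.

Let $x<x'$, with decompositions $y+z$ and $y'+z'$. If $h'(x)=h'(x')$, then $h''$ vanishes on $[x,x']$. Otherwise $y<y'$ and $z<z'$, so both increments are at most $x'-x$. Thus $h''$ inherits the Hölder continuity of $f''$ and $g''$. ∎

## 3. Almost every rotation

Let
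$$M=\{(R,a,b)\in SO(n)\times\partial A\times\partial B:\ R\nu_A(a)=\nu_B(b)\},$$
and let $\pi:M\to SO(n)$ be the projection. The fibre over $R$ is the set of pairs for $RA$ and $B$. The set $M$ is a compact manifold of dimension $N+m$.

Let $\rho_1,\rho_2$ be smooth local sections of the map $SO(n)\to S^{m}$, $R\mapsto Re_n$. Then $M$ is locally parametrized by $(a,b,U)$ with $U\in SO(n-1)$, and
$$\pi(a,b,U)=\rho_2(\nu_B(b))\,U\,\rho_1(\nu_A(a))^{-1}.$$
So $\pi$ is $C^{k-1,\alpha}$ when the bodies are $C^{k,\alpha}$.

At a point of $M$, let $u=\nu_B(b)$, and let $S_1,S_2$ be the shape operators of $RA$ and $B$. Write $\dot R=\Omega R$, $\xi=R\dot a$ and $\eta=\dot b$. The tangent space of $M$ consists of the triples $(\Omega,\xi,\eta)\in\mathfrak{so}(n)\times u^\perp\times u^\perp$ with
$$\Omega u+S_1\xi=S_2\eta.\tag{3}$$
The map $\Omega\mapsto\Omega u$ is onto $u^\perp$, and the $S_i$ are symmetric. Therefore
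$$\operatorname{corank}d\pi=\operatorname{codim}(\operatorname{im}S_1+\operatorname{im}S_2)=\dim(\ker S_1\cap\ker S_2).\tag{4}$$

**Proof of Theorem 1(a).** Let $\mathcal E$ be the compact set of critical values of $\pi$. Since $\pi$ is $C^{m,1}$, (S1) shows that $\mathcal E$ is null. The dimension bounds follow from (S2) with $\rho=N-1$. For $R\notin\mathcal E$, every pair is transverse by (4), and Lemma 3(i) applies. ∎

**Proof of Theorem 1(b).** By part (c) we may assume $m\ge2$. Now $\pi$ is $C^m$. By Lemma 3(ii), it suffices to show that the non-flat critical points have null image.

The points of corank at least $2$ have null image by (S2), because $N-2+(m+2)/m\le N$.

Near a point of corank $1$, choose $C^m$ coordinates in which
$$\pi(w,y)=(w,Q(w,y)),\qquad w\in\mathbb R^{N-1},\ y\in\mathbb R^{m+1}.$$
Countably many such charts suffice. The critical set is $\{Q_y=0\}$, and we split it into three $\sigma$-compact parts.

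*Part 1: $Q_{yy}\ne0$.* For fixed $w$, these points lie in countably many $C^1$ hypersurfaces of $\mathbb R^{m+1}$. So they form a set of $\sigma$-finite $\mathcal H^m$ measure. By (S3) and Fubini's theorem, Part 1 has null image.

*Part 2: $Q_{yy}=0$ and $Q_{yw}\ne0$.* Say $Q_{y_1w_1}\neq0$, and write $w=(w_1,w')$. Locally $\{Q_{y_1}=0\}$ is a $C^{m-1}$ graph $w_1=W(w',y)$, and $W_y=0$ at the points of Part 2. At these points the map
$$(w',y)\mapsto\big(W,\ w',\ Q(W,w',y)\big)$$
has rank $N-2$. If $m\ge3$, their image is null by (S2), because $N-2+(m+1)/(m-1)\le N$.

If $m=2$, fix $w'$ and a compact set of such points $y\in\mathbb R^3$. On a cube of side $t$ containing one of them, Taylor's formula at that point gives, uniformly,
$$\Delta W=o(t),\qquad \Delta Q-Q_{w_1}\Delta W=o(t^2).$$
So the image of the cube under $(W,Q)$ has area $o(t^3)$. Only $O(t^{-3})$ cubes are needed. By Fubini's theorem, Part 2 again has null image.

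*Part 3: $Q_{yy}=0$ and $Q_{yw}=0$.* We show that all these points are flat. Suppose one of them, $(R,a,b)$, is not. Then there is a nonzero vector $q=S_1\xi=S_2\eta$. There is also a unit vector $v\in\ker S_1\cap\ker S_2$. The vectors $u,v,q$ are mutually orthogonal, so we can choose $J\in\mathfrak{so}(n)$ with $Ju=0$ and $Jv=q$.

The curve $(e^{tJ}R,a,b)$ lies in $M$. Along it the shape operators are $e^{tJ}S_1e^{-tJ}$ and $S_2$. Extend $(0,\xi,\eta)\in\ker d\pi$ to a vector field that is constant in the coordinates $(w,y)$. It points in a $y$-direction. Denote its values along the curve by $(\Omega(t),\xi(t),\eta(t))$; they are continuous in $t$.

Since $Q_y$ and its differential vanish at our point, $\Omega(t)=o(t)$. Take the inner product of (3) with $v$:
$$o(t)=\langle e^{-tJ}v,\ S_1e^{-tJ}\xi(t)\rangle=-t|q|^2+o(t).$$
This contradicts $q\neq0$. ∎

**Remark on [BJ, Theorem 1.4].** In the plane there is a direct check. Let $\theta_A,\theta_B$ be the normal angles of two $C^\infty$ bodies. A rotation aligns the normals at two points of zero curvature exactly when its angle is a critical value of $\theta_B(y)-\theta_A(x)$. By Sard's theorem these angles form a compact null set.

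In [BJ, §5] these angles are claimed to fill the circle. The argument uses a null Cantor set in which each retained arc is at least one third of its parent. The arcs removed after step $j$ must then have total length at least a constant times $(2/3)^j$. But the angles $\gamma_j$ of the removed arcs are chosen in [BJ, §4] with $\tan\gamma_j=f'(4\varepsilon_j)$, where $\varepsilon_j=O(2^{-j})$ and $f$ is infinitely flat at $0$. They decay faster than every exponential, so the two requirements are incompatible.

## 4. Two lemmas on thin sets

For compact $Z\subset\mathbb R$, let $\operatorname{cov}(Z,t)$ be the least number of intervals of length $t$ that cover $Z$. From now on $\dim Z$ is the upper box dimension,
$$\dim Z=\limsup_{t\to0}\frac{\log\operatorname{cov}(Z,t)}{\log(1/t)}.$$
A *gap* of $Z$ is a bounded component of its complement. We call $Z$ *porous* if, for some $C_0$, every open interval of length $\ell\le1$ contains a closed interval of length $\ell/C_0$ disjoint from $Z$. Porosity is preserved by finite unions and affine bijections.

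Fix $r>1$. Call a function or body *admissible* if it is $C^t$ for every $t<r+1$. We will use the following elementary fact: a series of $C^t$ functions that vanish outside disjoint open balls converges in $C^t$ if the $C^t$ norms of its terms tend to zero.

The first lemma is a version of the standard way to prescribe critical values; compare [BN].

**Lemma 4.** Let $Z\ne\emptyset$ be compact with $\dim Z<1/r$. There is an admissible strictly convex $\varphi:\mathbb R\to\mathbb R$, with $\varphi'$ onto $\mathbb R$, such that:

(i) $\varphi''(x)=0$ if and only if $\varphi'(x)\in Z$.

(ii) The preimage under $\varphi'$ of a gap of length $\ell$ is an interval of length $\ell^{1/r}$, and their midpoints correspond.

(iii) Within distance $c_1\ell^{1/r}$ of the midpoint of that preimage, $\varphi''=\ell^{1-1/r}$. Here $0<c_1<1/2$ is an absolute constant.

*Proof.* Fix a smooth function $\theta$ that is positive on $(0,1)$, zero elsewhere, symmetric about $1/2$, equal to $1$ on $[\frac12-c_1,\frac12+c_1]$, and has integral $1$.

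The set $Z$ is null. It has at most $\operatorname{cov}(Z,t)$ gaps longer than $t$, so the sum $X=\sum_I|I|^{1/r}$ over all gaps is finite. Put $x_I=\sum_{I'<I}|I'|^{1/r}$ and
$$\varphi''(x)=\theta_0(x)+\sum_I|I|^{1-1/r}\,\theta\Big(\frac{x-x_I}{|I|^{1/r}}\Big),\qquad\varphi'(0)=\min Z.$$
Here $\theta_0$ is smooth, zero on $[0,X]$, positive elsewhere, and equal to $1$ near infinity.

The terms of the series live on disjoint intervals whose union is dense in $[0,X]$. Their $C^t$ norms are $O(|I|^{(r-1-t)/r})$. So $\varphi$ is admissible and strictly convex. The term indexed by $I$ has integral $|I|$. Since $Z$ is null, $\varphi'$ maps $(x_I,x_I+|I|^{1/r})$ onto $I$. All assertions follow. ∎

Call $\Phi:[1,2]^d\to\mathbb R$ *$L$-regular* if $|\Phi|\le L$ and, in each coordinate direction,
$$L^{-1}|t|\le|\Phi(z+te_i)-\Phi(z)|\le L|t|.$$
The next lemma lets us treat all rotations at once.

**Lemma 5.** Let $d,L\ge1$ and $a,\beta>0$, with $da+\beta>1$. There are a porous compact set $E\subset[1,2]$ and a compact set $T\subset\mathbb R$, with $\dim E<a$ and $\dim T<\beta$, such that
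$$\Phi(E^d)\cap T\ne\emptyset\quad\text{for every $L$-regular }\Phi.$$

*Proof.* Choose positive $a'<a$ and $\beta'<\beta$ with $da'+\beta'=1$. For large $\lambda$, put
$$q_1=\dots=q_d=\lceil\lambda^{a'}\rceil,\qquad q_{d+1}=\lceil\lambda^{\beta'}\rceil,$$
and extend the sequence with period $d+1$. Let $t_0=1/(4L^2)$ and $t_j=t_{j-1}/q_j$. Then $L^2\sum_{j\ge0}t_j\le1/2$. For $1\le i\le d+1$ define the compact sets
$$D_i=\Big\{\sum_{j\ge1,\ j\equiv i\ (\mathrm{mod}\ d+1)}k_jt_j:\ k_j\in\mathbb Z,\ |k_j|\le L^2q_j\Big\}.$$
Put
$$E=\tfrac32+(D_1\cup\dots\cup D_d),\qquad T=\big(t_0\mathbb Z\cap[-L-1,L+1]\big)+D_{d+1}.$$

Counting partial sums gives
$$\dim D_i\le\frac{\log(3L^2q_i)}{\log(q_1\cdots q_{d+1})}.$$
As $\lambda\to\infty$, this bound tends to $a'$ for $i\le d$ and to $\beta'$ for $i=d+1$. So the dimension bounds hold for large $\lambda$.

For $j\equiv i$, the set $D_i$ lies within $2L^2t_{j+1}$ of $t_j\mathbb Z$. This distance is at most $t_j/4$ for large $\lambda$. Since these $t_j$ form a geometric sequence, $D_i$ is porous.

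Given $\Phi$, put $\Psi(z,z_{d+1})=\Phi(z)-z_{d+1}$. Start at $z=(\frac32,\dots,\frac32)$, and choose $z_{d+1}\in t_0\mathbb Z\cap[-L-1,L+1]$ with $|\Psi|\le t_0$.

Suppose that $|\Psi|\le Lt_{j-1}$ before step $j$. The function $\Psi$ is monotone and $L$-bi-Lipschitz in the variable $z_i$ with $i\equiv j$. So some change of this variable, of size at most $L^2t_{j-1}$, makes $\Psi$ vanish. Round that change towards zero to a multiple $k_jt_j$ of $t_j$, and perform the rounded change. Then $|k_j|\le L^2q_j$ and $|\Psi|\le Lt_j$.

All points $z$ considered lie in $[1,2]^d$, because $L^2\sum t_j\le1/2$. The process converges to a zero of $\Psi$ in $E^d\times T$. ∎

## 5. Construction of the bodies in Theorem 2

Now $m\ge2$. The body $B$ will be a body of revolution whose meridian curvature vanishes on a thin family of parallels. The body $A$ will contain many small circles along which only one principal curvature is nonzero. We compare the spherical images of these circles and parallels. Where they cross, the second fundamental form of the sum vanishes. At a nearby tangency it is bounded below.

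### 5.1. Parameters

In case (a), choose $r$ with $s-1<r<m$, and put $\beta_1=\beta_2=1/r$.

In case (b), choose $r$ with $s-1<r<m+1$ and $(r-1)(r-m)<\sigma-2$. Note that $r>m\ge2$. Then choose a non-integer $\vartheta$ and a number $\gamma>0$ with
$$(r-1)(r-m)<\vartheta<\min(\sigma-2,\ r-1),\qquad\frac{r-1}{\vartheta}<1+\gamma<\frac1{r-m}.\tag{5}$$
Finally choose $\beta_1>1-m/r$ and $\beta_2>1-(m-1)/r$ such that
$$\beta_*:=\max\Big(\beta_1,\frac{\beta_1+\gamma\beta_2}{1+\gamma}\Big)<\frac1r.\tag{6}$$
This is possible: at the limiting values of $\beta_1,\beta_2$, the two inequalities in (6) read $r<m+1$ and $(r-m)(1+\gamma)<1$.

In both cases admissible bodies are $C^s$, and
$$m/r+\beta_1>1,\qquad(m-1)/r+\beta_2>1.\tag{7}$$

### 5.2. Latitude functions and circles

For $p\in\mathbb R^m$ and $e\in S^{m}$, put
$$\hat p=(p,-1),\qquad\lambda_e(p)=|\hat p-\langle\hat p,e\rangle e|,\qquad G_e(p)=\frac{\langle\hat p,e\rangle}{\lambda_e(p)}.$$
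Thus $G_e$ is the tangent of the latitude of $\hat p$ with respect to the pole $e$. The sine of that latitude is $\langle\hat p,e\rangle/|\hat p|$. Its $i$-th partial derivative is
$$\big(e^{(i)}|\hat p|^2-\langle\hat p,e\rangle p_i\big)/|\hat p|^3,$$
where $e^{(i)}$ is the $i$-th coordinate of $e$. The numerator is a nonzero polynomial in $p$. Hence for each $e$ there is a point where $G_e$ is smooth and all its first partial derivatives are nonzero.

By compactness of $S^m$, there are finitely many closed axis-parallel cubes and a constant $L_0$ with the following property. For each $e$, one of the cubes, denoted $\Pi_e$, satisfies
$$\lambda_e>0,\qquad|G_e|\le L_0,\qquad\|D^2G_e\|\le L_0,\qquad L_0^{-1}\le|\partial_iG_e|\le L_0\quad(1\le i\le m)$$
on the concentric doubled cube $2\Pi_e$.

Identify each cube with $[1,2]^m$ by a homothety or translation. Apply Lemma 5 with $d=m$, $a=1/r$, $\beta=\beta_1$, as (7) allows. Taking a finite union of affine copies of the resulting set, we obtain a porous compact set $P$ and a compact set $T_1$, with $\dim P<1/r$ and $\dim T_1<\beta_1$, such that
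$$\text{for every $e$ there is }p_e\in P^m\cap\Pi_e\text{ with }G_e(p_e)\in T_1.\tag{8}$$

For $z\in[1,2]^{m-1}$ consider the circle
$$\Gamma_z=\{(z_1\cos t,\ z_1\sin t,\ z_2,\dots,z_{m-1}):t\in\mathbb R\}\subset\mathbb R^m.$$

**Lemma 6.** There are constants $\varepsilon_*,c_*>0$ and $L,C\ge1$, independent of $e$, with the following property. Let $\operatorname{dist}(c,\Pi_e)\le\varepsilon_*$ and $0<\varepsilon\le\varepsilon_*$. Then $c+\varepsilon[-3,3]^m\subset2\Pi_e$, and $G_e$ attains its maximum $\mu(z)$ on $c+\varepsilon\Gamma_z$ at a unique point $p_0$. Moreover:

(i) If $|y-G_e(c)|\le\varepsilon$, then $z\mapsto(\mu(z)-y)/\varepsilon$ is $L$-regular.

(ii) If $0<\mu(z)-\mu'\le c_*\varepsilon$, there is $p_1\in c+\varepsilon\Gamma_z$ with $G_e(p_1)=\mu'$ and
$$|p_1-p_0|\le C\varepsilon\sqrt{(\mu(z)-\mu')/\varepsilon},$$
at which the derivative of $G_e$ along the circle is nonzero.

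*Proof.* Put $\xi=\nabla G_e(c)$. The function $(G_e(c+\varepsilon q)-G_e(c))/\varepsilon$ differs from $\langle\xi,q\rangle$ by $O(\varepsilon)$ in $C^2([-3,3]^m)$, uniformly in $e$ and $c$. In the variables $(t,z)$ it is therefore $O(\varepsilon)$-close in $C^2$ to
$$z_1|(\xi_1,\xi_2)|\cos(t-t_0)+\sum_{i=3}^m\xi_iz_{i-1}.$$
For small $\varepsilon$ it has a unique maximum in $t$ modulo $2\pi$, at $t(z)=t_0+O(\varepsilon)$. Its second $t$-derivative is bounded above by a negative constant for $|t-t(z)|\le1$. This gives (ii).

The function $t(z)$ is smooth, and the $t$-derivative vanishes there. So the partial derivatives of $\mu/\varepsilon$ are $|(\xi_1,\xi_2)|,\xi_3,\dots,\xi_m$, up to $O(\varepsilon)$. Also $\mu-G_e(c)=O(\varepsilon)$. This gives (i). ∎

Apply Lemma 5 with this $L$ and with $d=m-1$, $a=1/r$, $\beta=\beta_2$. Call the resulting sets $E\subset[1,2]$ and $T_2$.

### 5.3. A model function

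A star will denote the Legendre transform.

Apply Lemma 4 to $E\cup(-E)$, and translate the variable so that $\varphi'(0)=0$. Since $0$ is the midpoint of a gap, $\varphi$ is quadratic near $0$. Thus
$$F_0(x)=\varphi(|(x_1,x_2)|)+\sum_{i=3}^m\varphi(x_i)$$
is admissible and strictly convex, and
$$F_0^*(q)=\varphi^*(|(q_1,q_2)|)+\sum_{i=3}^m\varphi^*(q_i).$$
The function $\varphi^*$ is $C^1$, with derivative $(\varphi')^{-1}$.

Let $z\in E^{m-1}$ and $q\in\Gamma_z$, and let $\tau$ be a unit tangent to $\Gamma_z$ at $q$. The following hold, with uniform constants.

- **(F1)** The kernel of $D^2F_0$ at $\nabla F_0^*(q)$ is $\tau^\perp$.
- **(F2)** The map $\nabla F_0^*$ is Lipschitz on $\Gamma_z$.
- **(F3)** For $|t|\le1$, $\ F_0^*(q+t\tau)+F_0^*(q-t\tau)-2F_0^*(q)\le Ct^2$.

For (F1), the second derivatives in the radial direction and in the directions $x_3,\dots,x_m$ vanish by Lemma 4(i), while the angular one is positive. For (F2), $\nabla F_0^*$ restricts to a similarity of $\Gamma_z$ with ratio $(\varphi')^{-1}(z_1)/z_1$. For (F3), the left side equals $2\varphi^*(\sqrt{z_1^2+t^2})-2\varphi^*(z_1)$.

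Next we make $F_0$ quadratic at infinity. Choose $\rho_0$ so that $\nabla F_0^*([-3,3]^m)\subset\{|x|<\rho_0\}$. Let $\chi$ be a smooth compactly supported function equal to $1$ for $|x|\le2\rho_0$. Let $V$ be a radial function with $\nabla V(x)=\chi_1(|x|)x$. Here $\chi_1$ is smooth and nondecreasing, vanishes exactly on $[0,\rho_0]$, and equals $1$ near infinity. Then $V$ is convex, and $D^2V>0$ for $|x|>\rho_0$.

For large $\Lambda$ and a suitable additive constant, the function
$$F=\chi F_0+\Lambda V+\text{const}$$
is admissible and strictly convex. It differs from $F_0$ by a constant on $\{|x|\le\rho_0\}$. It equals $\Lambda|x|^2/2$ for $|x|\ge\rho_1$, for some $\rho_1>\rho_0$.

### 5.4. The body $A$

Let $C_0$ be a porosity constant of $P$, and fix $a$ with $\dim P<a<1/r$. We choose small numbers $\ell_j$, with $\ell_{j+1}\le\ell_j/2$, and finite families $\mathcal I_j$ of intervals, by induction on $j\ge1$.

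Partition $\mathbb R$ into intervals of length $C_0\ell_j$. In the interior of each one that meets $P$, choose a closed interval of length $\ell_j$ disjoint from $P$. These form $\mathcal I_j$. Then take $\ell_{j+1}$ so small that $C_0\ell_{j+1}$ is less than the distance from $P$ to all intervals chosen so far.

All chosen intervals are disjoint, and $\#\mathcal I_j=O(\ell_j^{-a})$. Let $Z_A$ be the union of $P$ and all their endpoints. It is compact, and the interior of each chosen interval is a gap of $Z_A$. The levels with $\ell_j\le t$ lie within $C_0t$ of $P$, so
$$\operatorname{cov}(Z_A,t)\le Ct^{-a}+C\sum_{\ell_j>t}\ell_j^{-a}=O(t^{-a}).$$
Let $\psi$ be the function given by Lemma 4 for $Z_A$, and put $f_0(x)=\sum_{i=1}^m\psi(x_i)$.

Let $\mathcal C_j\subset\mathbb R^m$ be the set of points all of whose coordinates are midpoints of intervals in $\mathcal I_j$. Every point of $P^m$ lies within $\sqrt m\,C_0\ell_j$ of $\mathcal C_j$. Define
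$$\delta_j=\frac{c_1\ell_j^{1/r}}{2\rho_1},\qquad\kappa_j=\frac{\ell_j^{1-1/r}}{\Lambda},\qquad\varepsilon_j=\kappa_j\delta_j.$$
These are the scales of length, curvature and slope at level $j$. They satisfy
$$\kappa_j\asymp\delta_j^{r-1},\qquad\varepsilon_j\asymp\ell_j\asymp\delta_j^r.\tag{9}$$
Take $\ell_1$ small enough that $\sqrt m\,C_0\ell_1\le\varepsilon_*$ and $\varepsilon_1\le\min(\varepsilon_*,\frac12)$.

For $c\in\mathcal C_j$ let $x_c=(\nabla f_0)^{-1}(c)$. By Lemma 4, $D^2f_0=\Lambda\kappa_jI$ on the ball of radius $2\rho_1\delta_j$ about $x_c$. These balls are pairwise disjoint, over all $c$ and $j$. On each of them, replace $f_0$ by
$$f_0(x_c)+\langle c,x-x_c\rangle+\kappa_j\delta_j^2\,F\big((x-x_c)/\delta_j\big).$$
Call the resulting function $f$.

Each modification is compactly supported in its open ball and has $C^t$ norm $O(\delta_j^{r+1-t})$. Hence $f$ is admissible and $D^2f\ge0$. If $f$ were affine on a segment, the segment would miss all the open balls, since $F$ is strictly convex. Then $f=f_0$ on the segment, which is impossible. So $f$ is strictly convex. It is also superlinear.

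For $c\in\mathcal C_j$ and $q\in[-3,3]^m$ we have
$$\begin{aligned}\nabla f^*(c+\varepsilon_jq)&=x_c+\delta_j\nabla F_0^*(q),\\ D^2f\big(\nabla f^*(c+\varepsilon_jq)\big)&=\kappa_jD^2F_0\big(\nabla F_0^*(q)\big).\end{aligned}\tag{10}$$
In particular, $f^*(c+\varepsilon_jq)$ differs from $\varepsilon_j\delta_jF_0^*(q)$ by an affine function of $q$.

Choose $D_A$ larger than the maximum of $f\circ\nabla f^*$ on the finitely many cubes $2\Pi_e$. Let $\zeta$ be smooth, with $\zeta(t)=-t$ for $t\le D_A$, with $\zeta''>0$ for $t>D_A$, and with $\zeta(t)\to\infty$ as $t\to\infty$. Put
$$A=\{(x,t):f(x)+\zeta(t)\le0\}.$$
The defining function is convex, coercive and negative somewhere. So $A$ is an admissible convex body. On a boundary segment both terms would be affine. Then $x$ would be constant and $\zeta$ would be constant on an interval, which is impossible. So $A$ is strictly convex. Its lower boundary contains the graph of $f$ over $\{f<D_A\}$.

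### 5.5. The body $B$

Fix a large constant $C_1$. Let $Y_j$ be the set of multiples of $\varepsilon_j$ within distance $C_1\varepsilon_j$ of $T_1$. Then $\#Y_j=O(\varepsilon_j^{-\beta_1})$.

**Lemma 7.** For every $e$ and $j$ there are $c\in\mathcal C_j$, with $\operatorname{dist}(c,\Pi_e)\le\varepsilon_*$, and $z\in E^{m-1}$ such that
$$\mu:=\max_{c+\varepsilon_j\Gamma_z}G_e\ \in\ Y_j+\varepsilon_jT_2.$$

*Proof.* Take $p_e$ from (8), and take $c\in\mathcal C_j$ within $\sqrt m\,C_0\ell_j$ of it. Then $G_e(c)$ is within $O(\varepsilon_j)$ of $T_1$, uniformly in $e$ and $j$. So if $C_1$ is large enough, some $y\in Y_j$ has $|y-G_e(c)|\le\varepsilon_j$. Now use Lemma 6(i) and the defining property of $E$ and $T_2$. ∎

In case (a), put
$$Z_B=Y_1+\varepsilon_1T_2+\{0,-\tfrac12,-\tfrac14,-\tfrac18,\dots\}.$$
The first and last summands have box dimension zero, so $\dim Z_B\le\dim T_2<1/r$.

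In case (b), put $\eta_j=\varepsilon_j^\gamma$. Let $T_{2,j}$ be the set of multiples of $\eta_j$ within distance $\eta_j$ of $T_2$, and put
$$Z_B=T_1\cup\bigcup_{j\ge1}(Y_j+\varepsilon_jT_{2,j}).$$
The $j$-th set in the union is finite and lies within $O(\varepsilon_j)$ of $T_1$. So $Z_B$ is compact.

We estimate its covering number at scale $t$. The set $T_1$ and all levels with $\varepsilon_j\le t$ together need $O(t^{-\beta_1})$ intervals. There are $O(\log(1/t))$ other levels. For such a level write $t=\varepsilon_j^{1+\lambda}$ with $\lambda>0$. It needs at most
$$C\varepsilon_j^{-\beta_1-\beta_2\min(\lambda,\gamma)}\le Ct^{-\beta_*}$$
intervals, because $(\beta_1+\beta_2\min(\lambda,\gamma))/(1+\lambda)$ is largest at $\lambda=0$ or $\lambda=\gamma$. By (6), again $\dim Z_B<1/r$.

In either case, let $\omega$ be the function given by Lemma 4 for $Z_B$. Let $U$ be a smooth radial convex function on $\mathbb R^m$ that is strictly increasing in $|y|$ and equals $|y|$ for $|y|\ge1$. Choose $D$ so that $D-\omega(t)>1$ whenever $|\omega'(t)|\le L_0+1$. Put
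$$B=\{(y,t):U(y)+\omega(t)\le D\}.$$
This is an admissible convex body of revolution about the $e_n$-axis. On a boundary segment $t$ would be constant, and then $|y|$ would be constant, which is impossible. So $B$ is strictly convex.

## 6. Proof of Theorem 2

Fix $R\in O(n)$ and put $e=R^{-1}e_n$. The body $RA+B$ is congruent to $K=A+R^{-1}B$, and $R^{-1}B$ has axis $e$. **Assume that $K$ is $C^2$.** Below, $C$ denotes constants independent of $j$.

Let $g$ and $h$ describe the lower boundaries of $R^{-1}B$ and $K$. Then $g^*(p)$ and $h^*(p)$ are the support functions of these bodies at $\hat p$. Support functions add, so
$$h^*=f^*+g^*\quad\text{near }2\Pi_e.$$
All three bodies are $C^1$ and strictly convex. In particular $X=\nabla h^*$ is the continuous inverse of $\nabla h$. Put
$$H(p)=D^2h(X(p)),\qquad H_A(p)=D^2f(\nabla f^*(p)),\qquad H_B(p)=D^2g(\nabla g^*(p)).$$
By our assumption, $H$ is continuous.

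Consider the part of $\partial(R^{-1}B)$ where $|\omega'(t)|<L_0+1$. It consists of the points $y+te$ with $y\perp e$ and $|y|=D-\omega(t)$. The outer normal there is proportional to $y/|y|+\omega'(t)e$. Hence, near $2\Pi_e$,
$$g^*(p)=\lambda_e(p)\big(D+\omega^*(G_e(p))\big).\tag{11}$$
Also $G_e(\nabla g(x))=\omega'(t(x))$, where $t(x)=\langle(x,g(x)),e\rangle$. Differentiating this identity and using Lemma 4(i) gives
$$G_e(p)\in Z_B\quad\Longrightarrow\quad H_B(p)\nabla G_e(p)=0.\tag{12}$$

Fix $j$, and drop this index from $\varepsilon,\delta,\kappa,\eta$. Take $c,z,\mu$ from Lemma 7. Let $p_0\in c+\varepsilon\Gamma_z$ be the point where $G_e=\mu$.

### Step 1. A lower bound at the tangency

We claim that
$$\|H(p_0)\|\ge\kappa/C.\tag{13}$$

Let $\tau$ be a unit tangent to the circle at $p_0$, and let $|t|\le\varepsilon$. Consider symmetric second differences at $p_0$ with increment $t\tau$. By (10) and (F3), the second difference of $f^*$ is at most
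$$C\varepsilon\delta(t/\varepsilon)^2=Ct^2/\kappa.$$
Since $p_0$ is a maximum point on the circle, $G_e(p_0+t\tau)=\mu+O(t^2)$. In (11), $\omega^*$ is locally Lipschitz and $\lambda_e$ is smooth. So the second difference of $g^*$ is $O(t^2)$.

As $\kappa$ is bounded, the second difference of $h^*$ is at most $Ct^2/\kappa$. Put $x_0=X(p_0)$. Convexity of $h^*$ gives
$$h^*(p_0+t\tau)\le h^*(p_0)+t\langle x_0,\tau\rangle+Ct^2/\kappa.$$
For small real $v$, Young's inequality now yields
$$h(x_0+v\tau)\ge h(x_0)+v\langle p_0,\tau\rangle+vt-Ct^2/\kappa.$$
Take $t=\kappa v/(2C)$ and let $v\to0$. This gives $H(p_0)[\tau]\ge\kappa/(2C)$, which proves (13).

### Step 2. Vanishing at a crossing

Suppose that $\mu'\in Z_B$ and $0<\mu-\mu'\le c_*\varepsilon$. Take $p_1$ from Lemma 6(ii), and let $\tau_1$ be a unit tangent to the circle there.

By (10) and (F1), $\ker H_A(p_1)=\tau_1^\perp$. By (12), $\ker H_B(p_1)$ contains $\nabla G_e(p_1)$, and this vector is not in $\tau_1^\perp$. So the two kernels span $\mathbb R^m$, and (2) gives
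$$H(p_1)=0.\tag{14}$$

We also need the distance between $x_1=X(p_1)$ and $x_0$. By (10) and (F2), $\nabla f^*$ changes by at most $C\delta|p_1-p_0|/\varepsilon$ between $p_0$ and $p_1$. Differentiating (11) gives
$$\nabla g^*=\big(D+\omega^*(G_e)\big)\nabla\lambda_e+\lambda_e\,(\omega')^{-1}(G_e)\,\nabla G_e.$$
Every factor here except $(\omega')^{-1}(G_e)$ is Lipschitz on $2\Pi_e$, and all are bounded. Using Lemma 6(ii) and $\varepsilon\le C\delta$, we obtain
$$|x_1-x_0|\le C\delta\sqrt{\frac{\mu-\mu'}{\varepsilon}}+C\big|(\omega')^{-1}(\mu)-(\omega')^{-1}(\mu')\big|.\tag{15}$$

If $\mu'\to\mu$, then $p_1\to p_0$. So (13), (14) and the continuity of $H$ imply:
$$\mu\text{ is not a limit of points of $Z_B$ smaller than $\mu$.}\tag{16}$$

### Step 3. Case (a)

Take $j=1$. By Lemma 7 and the definition of $Z_B$, we have $\mu-2^{-i}\in Z_B$ for all $i\ge1$. This contradicts (16). So $K$ is not $C^2$, and Theorem 2(a) is proved.

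### Step 4. Case (b)

Suppose that $K$ is $C^\sigma$. Then Steps 1 and 2 apply for every $j$, and $D^2h$ is locally $C^\vartheta$.

By Lemma 7 and the definition of $T_{2,j}$, the set $Z_B$ contains points $\mu^-<\mu\le\mu^+$ with $\mu^+-\mu^-=\varepsilon\eta$. By (16), there is therefore a gap $(\mu',\mu'')$ of $Z_B$, of length at most $\varepsilon\eta$, with $\mu'<\mu\le\mu''$.

For large $j$ we have $\eta\le c_*$, so Step 2 applies to $\mu'$. By (15), Lemma 4(ii), (9) and $r>2$,
$$|x_1-x_0|\le C\delta\eta^{1/2}+C(\varepsilon\eta)^{1/r}\le C\delta^{1+\gamma}.$$
Put $\rho=\kappa^{1/\vartheta}\asymp\delta^{(r-1)/\vartheta}$. By (5), as $j\to\infty$,
$$\rho=o(\delta),\qquad|x_1-x_0|=o(\rho).\tag{17}$$
The points $x_0$ lie in the compact set $X(2\Pi_e)$. So for large $j$ the balls $\{|x-x_0|\le\rho\}$ lie in a fixed compact convex subset of the domain of $h$.

We claim that $\|D^2h\|\le C\kappa$ on these balls. If $|p-p_0|\le\varepsilon$, then $p\in c+\varepsilon[-3,3]^m$, so (2) and (10) give
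$$\|H(p)\|\le\|H_A(p)\|\le C\kappa.$$
Move along a radius of the ball, starting at $x_0$. As long as $|\nabla h-p_0|\le\varepsilon$, this bound applies, and integrating it gives $|\nabla h-p_0|\le C\kappa\rho$. For large $j$ we have $C\kappa\rho<\kappa\delta=\varepsilon$. So the condition persists along the whole radius, which proves the claim.

Now consider the matrix-valued functions
$$\Theta_j(x)=\kappa^{-1}D^2h(x_0+\rho x),\qquad|x|\le1.$$
They are uniformly bounded. Their top-order $C^\vartheta$ seminorms are also uniformly bounded, because $\kappa^{-1}\rho^\vartheta=1$. By the standard interpolation inequalities they are bounded in $C^\vartheta$, hence equicontinuous.

But $\|\Theta_j(0)\|\ge1/C$ by (13). By (14), $\Theta_j$ vanishes at $(x_1-x_0)/\rho$, and this point tends to $0$ by (17). This contradicts equicontinuity. So $K$ is not $C^\sigma$, and Theorem 2(b) is proved. ∎
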